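\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\CV}{\mathcal V}
\newcommand{\CU}{\mathcal U}
\newcommand{\bM}{\mathbf M}
\newcommand{\eps}{\varepsilon}

\title[The fibers of the saturation map]{The fibers of the saturation map for lattices on a plane curve singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{The two counts}

\subsection{Introduction}

Let $A\subset O=\mathbb F_q[[t]]$ be the complete local ring of a unibranch plane curve singularity, and let $E_A(O^n)$ be the finite set of $A$-submodules of $O^n$ that generate $O^n$ over $O$. For $n=1$ its cardinality is the number of points of the local compactified Jacobian. For general $n$ it is the basic piece of the punctual Quot scheme studied in \cite{HJ}.

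Oblomkov \cite{Ob} has proved that $\#E_A(O^n)$ is a polynomial in $q$, determined by $n$ and the multiplicity sequence of $A$. His cabling formula writes this number as a sum over $\Lambda\in E_T(O^n)$, where $T$ is a toric blow-up of $A$. The term attached to $\Lambda$ is a number $\Phi(\mu)$, where $\mu$ is the Jordan type of the restriction of $\Lambda$ to the exceptional curve. The proof uses identities between orbital integrals, and gives information only about the whole sum.

There is also an obvious map $E_A(O^n)\to E_T(O^n)$, namely the saturation $L\mapsto TL$. Conjecture S of \cite{Ob} predicts that its fiber over $\Lambda$ has exactly $\Phi(\mu)$ elements. In this paper we prove this conjecture, in every rank and every characteristic. We also count the elements of each colength in the fiber, by a sum over tuples of Dyck paths. In particular, $\Phi(\mu)$ is a polynomial in $q$ with non-negative coefficients.

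Conjecture P of \cite{Ob} asserts the same positivity for $\#E_A(O^n)$. We deduce it, for all $n$, when $T$ has multiplicity at most $2$. We do not prove Conjecture P in general.

\medskip

Here is the plan of the argument. We first filter $\Lambda$ by the order of vanishing along the exceptional curve. The graded submodules that concern us lift without obstructions, so the size of the fiber depends only on a torsion module of type $\mu$. A lemma of linear algebra then lets us replace $\Lambda$ by a monomial module, for which the same lifting argument gives an explicit count. Finally, we identify this count with $\Phi(\mu)$ by evaluating it on reducible curves.

Two special cases of the count are known, because in these cases the fiber is all of $E_A(O^n)$. The type $(1^n)$ corresponds to the singularities $y^a=x^b$, treated by Piontkowski \cite{Pi} in rank one and by Huang, Jiang and Oblomkov \cite{HJO} in all ranks. A one-row type corresponds to the generic curves of Gorsky, Mazin and Oblomkov \cite{GMO}. Our lifting argument adapts the successive approximation used in \cite{Pi} and \cite{GKM}. The idea of evaluating on reducible curves is taken from \cite{Ob}.

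\subsection{Conventions}

The ground field is $k=\mathbb F_q$, and all dimensions are taken over $k$. We fix coprime positive integers $a,b$, and integers $a',b'$ with $aa'+bb'=1$. For a partition $\mu$ we put $M_\mu=\bigoplus_i k[[\omega]]/(\omega^{\mu_i})$, and we say that a module isomorphic to $M_\mu$ has type $\mu$.

From \cite{Ob} we use only the description of $\Phi$ quoted in Sect.~\ref{Hall} and, in order to state Conjecture P, the polynomiality of $\#E_A(O^n)$ (\cite{Ob}, Theorem 1.2).

\subsection{The saturation map}

Let $A=k[[x,y]]\subset O$ be a subring of finite codimension, with $\val x=Da$ and $\val y=Db$. Let $c\in k^\times$ be the constant term of $\theta=y^a/x^b$, and put
$$\varpi=x^{a'}y^{b'},\qquad \omega=c^{-1}\theta-1,\qquad T=k[[\varpi,\omega]]\subset O.$$
Then $A\subset T$, because
\begin{equation}\label{chart}
\theta=c(1+\omega),\qquad x=\varpi^a\theta^{-b'},\qquad y=\varpi^b\theta^{a'}.
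\end{equation}
The saturation map is
$$\sigma:E_A(O^n)\to E_T(O^n),\qquad L\mapsto TL.$$
Every $\Lambda\in E_T(O^n)$ is free of rank $Dn$ over $k[[\varpi]]$. By the {\it type} of $\Lambda$ we mean the type of the $k[[\omega]]$-module $\Lambda/\varpi\Lambda$.

\subsection{The count via the Hall algebra}\label{Hall}

The Hall algebra of finite $k[[\omega]]$-modules has a basis $u_\mu$ over $\mathbb Q$. The coefficient of $u_\lambda$ in $u_\mu u_\nu$ is the number of submodules of $M_\lambda$ of type $\nu$ with quotient of type $\mu$. This algebra is the polynomial ring on the elements $u_{(1^j)}$, $j\geq 1$ (\cite{Ma}, Chapter II).

Let $E_{a,b}(j)$ be the cardinality of $E_{k[[t^a,t^b]]}(O^j)$. By \cite{Ob}, Theorem 1.3, the numbers $\Phi(\mu)=\Phi^{a,b}_{q,|\mu|}(\mu)$ of the cabling formula are characterized by two conditions: $\Phi(1^j)=E_{a,b}(j)$ for all $j$, and the linear functional
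\begin{equation}\label{character}
u_\mu\mapsto q^{-ab\binom{|\mu|}{2}}\cdot\frac{\Phi(\mu)}{|\Aut M_\mu|}
\end{equation}
is a character of the Hall algebra.

\subsection{The count via Dyck paths}\label{paths}

Let $\mu=(\mu_1,\dots,\mu_l)$ be a partition of $N$, and put $\eps=1/(aN+2)$. Let $\bM_\mu$ be the set of monomials
$$x^uy^ve_i,\qquad 1\leq i\leq l,\quad 0\leq v<a\mu_i,\quad u\in\mathbb Z,\quad au+bv\geq 0.$$
We define the weight of a monomial by
\begin{equation}\label{weight}
|x^uy^ve_i|=au+(b+\eps)v+i\eps^2.
\end{equation}
The integer part of the weight is $au+bv$, and the fractional part determines $v$ and $i$. So different monomials have different weights.

Call $\Gamma\subset\bM_\mu$ a {\it gap set} if its complement contains $e_1,\dots,e_l$ and is closed under multiplication by $x$ and by $y$, whenever the product lies in $\bM_\mu$. The $i$-th part of the complement then consists of the $x^uy^ve_i$ with $u\geq -u_v$, for some integers
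$$0=u_0\leq u_1\leq\dots\leq u_{a\mu_i-1},\qquad u_v\leq vb/a.$$
Thus a gap set is an $l$-tuple of Dyck paths in the rectangles $a\mu_i\times b\mu_i$. Put
$$d(\Gamma)=\#\{(m,g):0<|g|-|m|\leq a\}-\#\{(m,g):b+\eps<|g|-|m|\leq a+b+\eps\},$$
where in both sets $m\in\bM_\mu\setminus\Gamma$ and $g\in\Gamma$. The proof below shows that $d(\Gamma)\geq 0$. Define
$$\Psi_\mu(q,z)=\sum_\Gamma q^{d(\Gamma)}z^{\#\Gamma}.$$
For example, if $(a,b)=(2,3)$, then $\Psi_{(1,1)}=1+(q^2+q^3)z+q^4z^2$. Sums over the same tuples of paths occur in the compositional shuffle theorem (\cite{HMZ}, \cite{Me}), which we will not use.

Our main result is the following.

\begin{thm}\label{main}
Let $\Lambda\in E_T(O^n)$ have type $\mu$. Then
$$\sum_{L\in\sigma^{-1}(\Lambda)}z^{\dim \Lambda/L}=\Psi_\mu(q,z)
\qquad\text{and}\qquad \Psi_\mu(q,1)=\Phi(\mu).$$
In particular, $\#\sigma^{-1}(\Lambda)=\Phi(\mu)$.
\end{thm}

Suppose now that $T$ has multiplicity at most $2$, i.e., that $D\leq 2$ or $\val\omega\leq 2$. Choose $s\in T$ of valuation $2$ and put $T_j=k[[s]]+s^jO$. Then $T=T_\delta$, where $\delta=\dim O/T$. For $0\leq j\leq\delta$ let $\mu^{(j)}$ be the type of $T_j\in E_T(O)$.

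\begin{cor}\label{positivity}
If $T$ has multiplicity at most $2$, then
$$\sum_{L\in E_A(O^n)}z^{\dim O^n/L}=
\sum_{\nu} q^{\sum_{i,j}\max(\nu_i,\nu_j)}
\genfrac{[}{]}{0pt}{}{n}{m_0,\dots,m_\delta}_{q^{-1}}
z^{|\nu|}\,\Psi_{\mu^{(\nu_1)}\cup\dots\cup\mu^{(\nu_n)}}(q,z).$$
Here $\nu$ runs over the sequences $\delta\geq\nu_1\geq\dots\geq\nu_n\geq 0$, the number of entries of $\nu$ equal to $j$ is $m_j$, and the bracket is the Gaussian multinomial coefficient. In particular, Conjecture P holds for $A$ in every rank.
\end{cor}

The corollary covers every branch with $\gcd(\val x,\val y)=2$. It also covers some branches with three Puiseux pairs, such as $k[[t^8,t^{12}+t^{14}+t^{15}]]$ for $q$ odd. Conjecture P was known in rank one (\cite{KT}, \cite{Ob}) and for torus branches (\cite{HJO}, \cite{Ob}). Further families, which may overlap with ours, are described in \cite{Ob}, Sect.~1.5.

\section{The degeneration}

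\subsection{}\label{setup}

We begin with a lifting statement, which will be applied with two different gradings.

Let $\alpha,\beta$ be positive real numbers. Let $\CV=\bigoplus_{s\in\mathbb R}\CV_s$ be a graded $k[x^{\pm1},y]$-module, where $\deg x=\alpha$ and $\deg y=\beta$. We assume that $\CV$ is finitely generated over $k[x^{\pm1}]$, so that its part with degrees in any bounded interval is finite-dimensional. Put $M=\prod_{s\geq 0}\CV_s$, with the subspaces $M_{\geq s}$ and $M_{>s}$ defined in the obvious way. Let $\tilde x,\tilde y$ be {\it commuting} linear operators on $M$ such that, for all $s$,
$$(\tilde x-x)M_{\geq s}\subset M_{>s+\alpha},\qquad (\tilde y-y)M_{\geq s}\subset M_{>s+\beta}.$$

A subspace $L\subset M$ is {\it open} if it contains some $M_{\geq s}$. We denote by $\ini(L)$ the span of the lowest homogeneous components of the elements of $L$. For $L$ open, its codimension in $\CV_{\geq 0}$ equals $\dim M/L$. If $L$ is stable under $\tilde x$ and $\tilde y$, then $\ini(L)$ is a $k[x,y]$-submodule.

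Fix a graded $k[x,y]$-submodule $G\subset\CV_{\geq 0}$ of finite codimension, satisfying the following condition:

\medskip

\noindent $(*)$ {\it The homogeneous elements of $G$ of degree $\leq\alpha+\beta$ generate $\CV$ over $k[x^{\pm1},y]$.}

\medskip

Put $Q=\CV_{\geq0}/G$. For real $j>0$ let $C_j=\bigoplus_s\Hom_k(G_s,Q_{s+j})$. These spaces are finite-dimensional, and all but finitely many of them vanish.

\begin{lem}\label{exact}
For every $j>0$ the sequence
$$C_j\longrightarrow C_{j+\alpha}\oplus C_{j+\beta}\longrightarrow C_{j+\alpha+\beta}\longrightarrow 0$$
is exact, where the maps are $f\mapsto([x,f],[y,f])$ and $(X,Y)\mapsto[x,Y]-[y,X]$.
\end{lem}

\begin{proof}
The trace pairing identifies the dual of $C_j$ with the space $P_j$ of linear operators $p$ on $\CV$, homogeneous of degree $-j$, such that $p(G)=0$ and $p(\CV)\subset G$. Such an operator vanishes on $\CV_s$ for $|s|\gg0$. Up to sign, the dual sequence is
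$$0\to P_{j+\alpha+\beta}\to P_{j+\alpha}\oplus P_{j+\beta}\to P_j,$$
with the maps $r\mapsto([y,r],-[x,r])$ and $(p,p')\mapsto[x,p]+[y,p']$. Since $x$ is invertible, an operator that commutes with $x$ and vanishes in large degrees is zero. So the first of these maps is injective.

Suppose that $[x,p]+[y,p']=0$. Consider the operators
$$r^+=-\sum_{i\geq0}x^{-i-1}p'x^i,\qquad r^-=\sum_{i\geq0}x^ip'x^{-i-1}.$$
Both sums are finite on every vector, and both operators have degree $-j-\alpha-\beta$. The sums for their commutators with $x$ telescope. So do the sums for their commutators with $y$, because $[y,p']=-[x,p]$. We obtain
$$[x,r^\pm]=-p',\qquad [y,r^\pm]=p.$$
Since $xG\subset G$, we have $r^+(G)=0$ and $r^-(\CV)\subset G$.

Hence $r^--r^+$ is an endomorphism of the $k[x^{\pm1},y]$-module $\CV$ that preserves $G$. It sends the generators in $(*)$ to elements of $G$ of negative degree, that is, to zero. Therefore $r^+=r^-$. This operator lies in $P_{j+\alpha+\beta}$ and maps to $(p,p')$.
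\end{proof}

\begin{prop}\label{lifting}
The number of open subspaces $L\subset M$ that are stable under $\tilde x$ and $\tilde y$ and satisfy $\ini(L)=G$ equals $q^{d(G)}$, where
$$d(G)=\sum_{0<j\leq\alpha}\dim C_j-\sum_{\beta<j\leq\alpha+\beta}\dim C_j\ \geq\ 0.$$
In particular, this number depends only on $\alpha$, $\beta$ and the dimensions of the spaces $G_s$ and $\CV_s$.
\end{prop}

\begin{proof}
Identify $Q$ with a graded complement to $G$ in $\CV_{\geq0}$. Then $M=\widehat G\oplus Q$, where $\widehat G=\prod_s G_s$; let $\pi$ be the projection to $\widehat G$. The open subspaces with $\ini(L)=G$ are exactly the graphs of the maps
$$f=\sum_{j>0}f_j:\widehat G\to Q,\qquad f_j\in C_j.$$
For $g\in\widehat G$ and $h\in Q$ put $\iota_f(g)=g+f(g)$ and $\rho_f(g+h)=h-f(g)$. The graph of $f$ is the image of $\iota_f$ and the kernel of $\rho_f$. So it is stable if and only if the maps
$$X=\rho_f\,\tilde x\,\iota_f,\qquad Y=\rho_f\,\tilde y\,\iota_f$$
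from $\widehat G$ to $Q$ vanish. Because $G$ is a submodule, we have $X=\sum_{j>0}X_j$ and $Y=\sum_{j>0}Y_j$, with $X_j\in C_{j+\alpha}$ and $Y_j\in C_{j+\beta}$. Expanding the products gives
\begin{equation}\label{linear}
(X_j,Y_j)=([x,f_j],[y,f_j])+(\text{terms involving only the }f_i\text{ with }i<j).
\end{equation}

Insert $\operatorname{id}_M=\iota_f\pi+\rho_f$ between the two middle factors on each side of the identity $\rho_f\tilde x\tilde y\iota_f=\rho_f\tilde y\tilde x\iota_f$. The result is
$$X\circ(\pi\tilde y\iota_f)+(\rho_f\tilde x|_Q)\circ Y=Y\circ(\pi\tilde x\iota_f)+(\rho_f\tilde y|_Q)\circ X.$$
The leading terms of the four operators in parentheses are the actions of $x$ and $y$ on $G$ and on $Q$. If $X_i=Y_i=0$ for all $i<j$, the component of degree $j+\alpha+\beta$ of this identity therefore reads
\begin{equation}\label{cocycle}
[x,Y_j]=[y,X_j].
\end{equation}

Only finitely many values of $j$ occur, and we solve the equations $X_j=Y_j=0$ in increasing order of $j$. Suppose that the $f_i$ with $i<j$ have been chosen and satisfy the earlier equations. By \eqref{linear}, \eqref{cocycle} and Lemma~\ref{exact}, the solutions $f_j$ form a non-empty affine space of dimension
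$$\dim C_j-\dim C_{j+\alpha}-\dim C_{j+\beta}+\dim C_{j+\alpha+\beta}.$$
The sum of these dimensions over $j>0$ is $d(G)$.
\end{proof}

\subsection{}\label{graded}

Let $V$ be a finite-dimensional vector space and $\tau$ an operator on $V$. Consider the module
$$\CV(\tau)=\big(k[x^{\pm1},y]\otimes V\big)/(y^a-x^b\tau),$$
graded by $\deg x=a$, $\deg y=b$ and $\deg V=0$. Every integer $i$ can be written uniquely as $au+bv$ with $0\leq v<a$, and we identify $V$ with $\CV(\tau)_i$ by means of $x^uy^v$. Under these identifications $x$ acts as the identity. The map $y:\CV(\tau)_i\to\CV(\tau)_{i+b}$ is $\tau$ if $a$ divides $i+b$, and is the identity otherwise.

So a graded submodule of finite codimension in $\CV(\tau)_{\geq0}$ is a sequence of subspaces $W_i\subset V$, $i\geq0$, with $W_i=V$ for $i\gg0$ and
\begin{equation}\label{conditions}
W_i\subset W_{i+a},\qquad W_i\subset W_{i+b}\ \text{ if } a\nmid i+b,\qquad \tau W_i\subset W_{i+b}\ \text{ if } a\mid i+b.
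\end{equation}
We call the submodule {\it generating} if $k[\tau]W_0=V$. A generating submodule satisfies $(*)$.

In the last condition of \eqref{conditions}, the space $W_{i+b}$ contains $W_0$. Thus $\tau$ matters only modulo $W_0$, and we exploit this as follows.

\begin{lem}\label{feedback}
Let $\omega$ be an operator on $V$, and let $\theta=c(1+\omega)$ with $c\in k^\times$. There is a bijection between the generating submodules of $\CV(\theta)_{\geq0}$ and those of $\CV(\omega)_{\geq0}$ that preserves all the dimensions $\dim W_i$.
\end{lem}

\begin{proof}
We use Brunovsk\'y's normal form \cite{Br}. Let $W\subset V$ be a subspace and $\phi:V\to V/W$ a linear map. Assume that no proper subspace $U$ of $V$ satisfies $W\subset U$ and $\phi(U)\subset U/W$. Then $V$ has a basis $e_{i,j}$, $0\leq j<\kappa_i$, such that the $e_{i,0}$ form a basis of $W$ and $\phi(e_{i,j})=e_{i,j+1}\bmod W$, where $e_{i,\kappa_i}=0$.

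This holds over any field, by induction on $\dim V$. Indeed, if $V\neq0$ then $W\neq0$, and the induction hypothesis applies to $V/W$, its subspace $\phi(W)$, and the map induced by $\phi$. Label the resulting basis by $\bar e_{i,j}$, $j\geq1$, and lift it to vectors $e_{i,j}\in V$. After correcting the lifts by elements of $W$, we have $\phi(e_{i,j})=\bar e_{i,j+1}$. Choose $e_{i,0}\in W$ with $\phi(e_{i,0})=\bar e_{i,1}$, and add a basis of $\ker(\phi|_W)$, each element of which forms a chain of length one.

Now fix $W$ with $k[\omega]W=V$; equivalently, $k[\theta]W=V$. Apply the normal form to $\phi=\tau\bmod W$, for $\tau=\theta$ and for $\tau=\omega$. We have
$$\dim(W+\tau W+\dots+\tau^jW)=\sum_i\min(\kappa_i,j+1),$$
and the left-hand side is the same for the two operators. So they have the same $\kappa_i$, up to order. Hence there is $g\in GL(V)$ with $gW=W$ and $(g\theta-\omega g)V\subset W$. By the remark preceding the lemma, $(W_i)\mapsto(gW_i)$ is a bijection between the sequences with $W_0=W$ that satisfy \eqref{conditions} for $\theta$ and those that satisfy it for $\omega$.
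\end{proof}

\subsection{}

We now let $R=k[[\varpi,\omega]]$ and $S=k[[x,y]]$ be power series rings in two independent variables. We fix $c\in k^\times$ and map $S$ to $R$ by the formulas \eqref{chart}, so that $y^a=\theta x^b$ in $R$.

Let $\Lambda$ be any $R$-module that is free of finite rank over $k[[\varpi]]$. Its support may be reducible or non-reduced. As before, the type of $\Lambda$ is that of $\Lambda/\varpi\Lambda$. Let $\Fib(\Lambda)$ be the set of $S$-submodules $L\subset\Lambda$ of finite codimension with $RL=\Lambda$.

\begin{prop}\label{fiber}
If $\Lambda$ has type $\mu$, then $\sum_{L\in\Fib(\Lambda)}z^{\dim\Lambda/L}=\Psi_\mu(q,z)$.
\end{prop}

\begin{proof}
Put $V=\Lambda/\varpi\Lambda$, and identify $\Lambda$ with $V[[\varpi]]$ by choosing a basis. The leading terms of $x$ and $y$ make $V[\varpi^{\pm1}]$ into a graded module, which is isomorphic to $\CV(\theta)$. So we are in the situation of Sect.~\ref{setup}, with $(\alpha,\beta)=(a,b)$, $M=\Lambda$, and $\tilde x,\tilde y$ given by the action of $S$.

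Since $x\Lambda=\varpi^a\Lambda$, the $S$-submodules of finite codimension are the open subspaces stable under $\tilde x$ and $\tilde y$. By Nakayama's lemma, $RL=\Lambda$ if and only if $\ini(L)$ is generating. Proposition~\ref{lifting} gives
\begin{equation}\label{first count}
\sum_{L\in\Fib(\Lambda)}z^{\dim\Lambda/L}=\sum_G q^{d(G)}z^{\operatorname{codim}G},
\end{equation}
where $G$ runs over the generating submodules of $\CV(\theta)_{\geq0}$.

By Lemma~\ref{feedback}, we may replace $\CV(\theta)$ by $\CV(\omega)$ on the right-hand side. Apply Proposition~\ref{lifting} again, now to $M_0=\prod_{i\geq0}\CV(\omega)_i$ with $\tilde x=x$ and $\tilde y=y$. It shows that \eqref{first count} enumerates, by codimension, the open subspaces $L\subset M_0$ that are stable under $x,y$ and map onto the quotient $V/\omega V$ of $M_0$.

Choose generators $e_i$ of $V\simeq M_\mu$ with annihilators $(\omega^{\mu_i})$. Then
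$$\CV(\omega)=\bigoplus_i\ \big(k[x^{\pm1},y]/(y^{a\mu_i})\big)\cdot e_i.$$
This module has a finer grading, by the weights \eqref{weight}, for which $(\alpha,\beta)=(a,b+\eps)$. Passing to the finer grading changes neither $M_0$ nor the notion of an open subspace. The non-zero graded pieces of $M_0$ are now the lines spanned by the elements of $\bM_\mu$, and the monomials of weight less than $\eps$ are the $e_i$.

Thus a stable open subspace $L$ maps onto $V/\omega V$ if and only if $\ini(L)$, taken for the finer grading, is spanned by the complement of a gap set $\Gamma$. Such a submodule contains all the $e_i$, so it satisfies $(*)$. Its invariant $d$ equals $d(\Gamma)$, and its codimension is $\#\Gamma$. A third application of Proposition~\ref{lifting} finishes the proof.
\end{proof}

Put $\Psi(\mu)=\Psi_\mu(q,1)$. It remains to compare these numbers with the multiplication in the Hall algebra. We postpone the proof of the following statement to the next section.

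\begin{thm}\label{multiplicative}
The linear functional $\psi$ defined by \eqref{character}, with $\Psi$ in place of $\Phi$, is a character of the Hall algebra.
\end{thm}

\subsection{}

Let us derive Theorem~\ref{main}. An element $\Lambda\in E_T(O^n)$ is an $R$-module through the surjection $R\to T$, and $\sigma^{-1}(\Lambda)=\Fib(\Lambda)$. So the first formula of the theorem is a special case of Proposition~\ref{fiber}.

Next, take $\Lambda=k[[\varpi]]^j$ with $\omega$ acting by zero. Then $x$ and $y$ act as non-zero scalar multiples of $\varpi^a$ and $\varpi^b$, so Proposition~\ref{fiber} gives $\Psi(1^j)=E_{a,b}(j)$. By Theorem~\ref{multiplicative}, the function $\Psi$ has both properties that characterize $\Phi$. Hence $\Psi=\Phi$.

\subsection{}

We now prove Corollary~\ref{positivity}. By a theorem of Bass \cite{Ba}, every finitely generated torsion-free $T$-module is a direct sum of modules $T_j$, $0\leq j\leq\delta$. (For $j>0$ the ring $T_j$ is Gorenstein with maximal ideal $sT_{j-1}$, so a torsion-free $T_j$-module with no free summand is a $T_{j-1}$-module.) By the Krull--Schmidt theorem, every element of $E_T(O^n)$ is thus isomorphic to exactly one of the modules $\Lambda_\nu=\bigoplus_i T_{\nu_i}$.

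An isomorphism between two elements of $E_T(O^n)$ extends to an automorphism of $O^n$. So the elements isomorphic to $\Lambda_\nu$ form one $GL_n(O)$-orbit. They have colength $|\nu|$ and type $\mu^{(\nu_1)}\cup\dots\cup\mu^{(\nu_n)}$. Their number is $[GL_n(O):B^\times]$, where $B=\End_T(\Lambda_\nu)$.

For $i\leq j$ we have $\Hom_T(T_j,T_i)=T_i$ and $\Hom_T(T_i,T_j)=s^{j-i}T_i$. These spaces have codimensions $i$ and $2j-i$ in $O$. Hence $B$ has codimension $\sum_{i,j}\max(\nu_i,\nu_j)$ in $\operatorname{Mat}_n(O)$. The quotient of $B$ by its radical is $\prod_j\operatorname{Mat}_{m_j}(k)$. Comparing the proportions of units in $B$ and in $\operatorname{Mat}_n(O)$, we get
$$[GL_n(O):B^\times]=q^{\sum_{i,j}\max(\nu_i,\nu_j)}\genfrac{[}{]}{0pt}{}{n}{m_0,\dots,m_\delta}_{q^{-1}}.$$
The formula of the corollary now follows from Theorem~\ref{main}.

Extending the constants from $\mathbb F_q$ to $\mathbb F_{q^r}$ does not change $a$, $b$, $\delta$, the types $\mu^{(j)}$, or the multiplicity sequence of $A$. So at $z=1$ the right-hand side of the formula, viewed as a Laurent polynomial in $q$, agrees with the counting polynomial of \cite{Ob} at infinitely many points. The two are therefore equal, and the coefficients of the former are non-negative.

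\section{Proof of Theorem~\ref{multiplicative} and reducible curves}

\subsection{}

Put $\bar u_\mu=|\Aut M_\mu|\cdot u_\mu$, so that $\psi(\bar u_\mu)=q^{-ab\binom{|\mu|}2}\Psi(\mu)$. The groups $\Hom(M_\mu,M_\nu)$ and $\Ext^1(M_\mu,M_\nu)$ have the same order. Riedtmann's formula \cite{Ri} therefore says that $\bar u_\mu\bar u_\nu$ is the average of $\bar u_\lambda$ over all classes in $\Ext^1(M_\mu,M_\nu)$, where $\lambda$ is the type of the middle term.

Fix positive integers $n_1,\dots,n_r$. Define a random finite $k[[\omega]]$-module $V_r$ as follows. Put $V_0=0$, and let $V_i$ be the extension of $M_{(1^{n_i})}$ by $V_{i-1}$ whose class is chosen uniformly in
$$\Ext^1(M_{(1^{n_i})},V_{i-1})=(V_{i-1}/\omega V_{i-1})^{n_i}.$$
Let $p(\lambda)$ be the probability that $V_r$ has type $\lambda$. Then $\prod_i\bar u_{(1^{n_i})}=\sum_\lambda p(\lambda)\bar u_\lambda$. Since the $u_{(1^j)}$ generate the Hall algebra, it suffices to show that $\psi$ is multiplicative on these products. This amounts to the identity
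\begin{equation}\label{goal}
\sum_\lambda p(\lambda)\Psi(\lambda)=q^{ab\sum_{j<i}n_in_j}\prod_i\Psi(1^{n_i}).
\end{equation}
We will obtain it by counting lattices on a curve with $r$ branches in two ways.

\subsection{}

For $i=1,\dots,r$ put
$$g_i=\omega-x^i\in R,\qquad f_i=y^a-cx^b(1+x^i)\in S.$$
Then $f_i=cx^bg_i$ in $R$. Since $g_i\equiv\omega\bmod\varpi$, the ring $O_i=R/(g_i)$ is isomorphic to $k[[\varpi]]$. Let $K_i$ be its fraction field, with valuation $\val_i$. For $j\neq i$ the image of $g_i$ in $O_j$ is $x^j-x^i\neq0$, and
\begin{equation}\label{intersection}
\val_j(f_i)=ab+\val_j(g_i).
\end{equation}

The image of $S$ in $O_i$ contains elements of the coprime valuations $a$ and $b$. So it has finite codimension, and is free of rank $a$ over $k[[x]]$. It is a quotient of $S/(f_i)$, which is also free of rank $a$. Hence it equals $S/(f_i)$. Thus $f_i$ is prime in $S$, and $K_i$ is the fraction field of $S/(f_i)$.

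Consider the $R$-modules $\CU_i=\bigoplus_{j\leq i}K_j^{n_j}$. By an $S$-lattice (resp., $R$-lattice) in $\CU_i$ or in $K_i^{n_i}$ we mean a finitely generated $S$-submodule (resp., $R$-submodule) that spans the ambient space over $k((x))$. If $L\subset\CU_r$ is an $S$-lattice, then $RL$ is an $R$-lattice and $L\in\Fib(RL)$. Put
$$L_i=(L\cap\CU_i)/(L\cap\CU_{i-1})\subset K_i^{n_i},\qquad \kappa(L)=(O_1L_1,\dots,O_rL_r).$$
Let $\kappa_0=(O_1^{n_1},\dots,O_r^{n_r})$.

\begin{lem}\label{transport}
The sets of $S$-lattices $\{L:\kappa(L)=\kappa_0\}$ and $\{L:\kappa(RL)=\kappa_0\}$ have the same cardinality.
\end{lem}

\begin{proof}
The group $Z=\prod_i GL_{n_i}(K_i)$ acts on the $S$-lattices in $\CU_r$ with compact open stabilizers. It acts transitively on the tuples of $O_i$-lattices, and both $L\mapsto\kappa(L)$ and $L\mapsto\kappa(RL)$ are equivariant. So the orbit of $L$ meets the first set in $[Z_{\kappa(L)}:Z_L]$ points and the second in $[Z_{\kappa(RL)}:Z_L]$ points, where the subscripts denote stabilizers. The groups $Z_{\kappa(L)}$ and $Z_{\kappa(RL)}$ are conjugate and $Z$ is unimodular. Hence they have the same volume, and the two indices are equal.
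\end{proof}

\subsection{}

We count the first set. Each $L_i$ must belong to $\Fib(O_i^{n_i})$, which has $\Psi(1^{n_i})$ elements by Proposition~\ref{fiber}. Suppose that $L'=L\cap\CU_{i-1}$ and $L_i$ are given. The possibilities for $L\cap\CU_i$ are then parametrized by $\Hom_S(L_i,\CU_{i-1}/L')$.

The $S$-module $L_i$ is a torsion module of depth one, so it has a resolution
$$0\to S^m\overset{H}\longrightarrow S^m\to L_i\to0.$$
Localizing at the primes of height one shows that $\det H$ is a unit multiple of $f_i^{n_i}$. The above $\Hom$ is the kernel of the transposed matrix $H^t$ acting on $(\CU_{i-1}/L')^m$. Since $H^t$ is invertible on $\CU_{i-1}^m$, the order of this kernel is the index of $H^t(L')^m$ in $(L')^m$. This index equals $\prod_{j<i}q^{n_in_j\val_j(f_i)}$, whatever $L'$ and $L_i$ are. Hence
\begin{equation}\label{left}
\#\{L:\kappa(L)=\kappa_0\}=\prod_i\Psi(1^{n_i})\cdot\prod_{j<i}q^{n_in_j\val_j(f_i)}.
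\end{equation}

\medskip

The second set is the disjoint union of the sets $\Fib(\Lambda)$, taken over the $R$-lattices $\Lambda$ with $\Lambda_i=O_i^{n_i}$ for all $i$. Suppose that $\Lambda'=\Lambda\cap\CU_{i-1}$ is given. The possibilities for $\Lambda''=\Lambda\cap\CU_i$ are parametrized by
$$\Hom_R(O_i^{n_i},\CU_{i-1}/\Lambda')\simeq(\Lambda'/g_i\Lambda')^{n_i},$$
a group of order $\prod_{j<i}q^{n_in_j\val_j(g_i)}$. Explicitly, $\Lambda''$ corresponds to the classes of $g_iv_1,\dots,g_iv_{n_i}$, where the vectors $v_h\in\Lambda''$ lift the standard basis of $O_i^{n_i}$.

Put $V'=\Lambda'/\varpi\Lambda'$. The module $\Lambda''/\varpi\Lambda''$ is an extension of $M_{(1^{n_i})}$ by $V'$. Because $g_i\equiv\omega\bmod\varpi$, its class is the image of the parameter of $\Lambda''$ under the natural map
$$(\Lambda'/g_i\Lambda')^{n_i}\to(V'/\omega V')^{n_i}.$$
This map is linear and surjective, so all extension classes occur equally often. By induction on $i$, the proportion of our lattices $\Lambda$ that have type $\lambda$ is $p(\lambda)$. Proposition~\ref{fiber} now gives
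\begin{equation}\label{right}
\#\{L:\kappa(RL)=\kappa_0\}=\sum_\lambda p(\lambda)\Psi(\lambda)\cdot\prod_{j<i}q^{n_in_j\val_j(g_i)}.
\end{equation}

By Lemma~\ref{transport}, the numbers \eqref{left} and \eqref{right} are equal. In view of \eqref{intersection}, this is the identity \eqref{goal}, and Theorem~\ref{multiplicative} is proved.

\begin{thebibliography}{GKM}

\bibitem[Ba]{Ba} H.~Bass, {\it On the ubiquity of Gorenstein rings}, Math. Z. {\bf 82} (1963), 8--28.

\bibitem[Br]{Br} P.~Brunovsk\'y, {\it A classification of linear controllable systems}, Kybernetika {\bf 6} (1970), 173--188.

\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, {\it Purity of equivalued affine Springer fibers}, Represent. Theory {\bf 10} (2006), 130--146.

\bibitem[GMO]{GMO} E.~Gorsky, M.~Mazin and A.~Oblomkov, {\it Generic curves and non-coprime Catalans}, arXiv:2210.12569.

\bibitem[HMZ]{HMZ} J.~Haglund, J.~Morse and M.~Zabrocki, {\it A compositional shuffle conjecture specifying touch points of the Dyck path}, Canad. J. Math. {\bf 64} (2012), 822--844.

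\bibitem[HJ]{HJ} Y.~Huang and R.~Jiang, {\it Generating series for torsion-free bundles over singular curves: rationality, duality and modularity}, arXiv:2312.12528.

\bibitem[HJO]{HJO} Y.~Huang, R.~Jiang and A.~Oblomkov, preprint on Quot schemes of torus knot singularities, as cited in \cite{Ob}.

\bibitem[KT]{KT} O.~Kivinen and C.-C.~Tsai, {\it Shalika germs for tamely ramified elements in $GL_n$}, arXiv:2209.02509.

\bibitem[Ma]{Ma} I.~G.~Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Me]{Me} A.~Mellit, {\it Toric braids and $(m,n)$-parking functions}, Duke Math. J. {\bf 170} (2021), 4123--4169.

\bibitem[Ob]{Ob} A.~Oblomkov, {\it Cabling and equisingularity for lattice counts on plane curve singularities}, arXiv:2611.39280.

\bibitem[Pi]{Pi} J.~Piontkowski, {\it Topology of the compactified Jacobians of singular curves}, Math. Z. {\bf 255} (2007), 195--226.

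\bibitem[Ri]{Ri} C.~Riedtmann, {\it Lie algebras generated by indecomposables}, J. Algebra {\bf 170} (1994), 526--546.

\end{thebibliography}

\end{document}
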